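\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\spec}{\mathrm{Spec}\;}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mzn}{\mathrm{M}_{0,n}}
\newcommand{\Mznb}{\overline{\mathrm{M}}_{0,n}}
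\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{0,#1}}

\begin{document}

\title{On Kawamata--Viehweg vanishing for $\overline{\mathrm{M}}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every characteristic $p>0$, the Kawamata--Viehweg vanishing theorem fails on the moduli space of stable $n$-pointed rational curves as soon as $n \ge 2p+3$. The counterexamples are explicit $\QQ$-divisors which are supported on the boundary and ample over the integers. For such divisors the theorem is known to hold when $n \le p+3$, so our bound is optimal up to a factor of two. The proof turns the non-vanishing into a system of linear inequalities on the edge weights of a graph. As applications, we find adjoint divisors which acquire extra sections modulo $p$, and we show that the logarithmic de Rham complex of the moduli space does not decompose.
\end{abstract}

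\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Much of the theory of linear systems on a smooth complex projective variety $X$ rests on the Kawamata--Viehweg vanishing theorem (\cite{Kaw82, Vie82}). If $A$ is an ample $\QQ$-divisor whose support has simple normal crossings, then $\rH^{i}(X, K_{X}+\lceil A \rceil) = 0$ for $i > 0$. This is the standard tool for extending sections from a subvariety, and it reduces the count of sections of an adjoint divisor to the Riemann--Roch formula.

Here we examine this theorem on the moduli space $\Mznb$ of stable $n$-pointed rational curves in positive characteristic. The space $\Mznb$ is smooth and projective over $\spec \ZZ$, and its boundary $B = \sum B_{I}$ is a relative simple normal crossing divisor (\cite{Knu83}). A large part of its geometry does not see the characteristic. This is the case for its Chow ring (\cite{Kee92}), and for the vanishing theorems of Eur, Fink and Larson (\cite{EFL25}), which concern certain natural line bundles on wonderful compactifications of hyperplane arrangements. There are exceptions too. By a result of Doran, Giansiracusa and Jensen (\cite{DGJ17}), a divisor class may be effective over one field and not over another. It is natural to ask on which side the vanishing theorem lies.

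\begin{definition}\label{def:KV}
A \emph{boundary $\QQ$-divisor} is a $\QQ$-linear combination of the $B_{I}$. We say that \emph{Kawamata--Viehweg vanishing holds for $(\Mznb, B)$ in characteristic $p$} if
\[
	\rH^{i}(\Mznb, K_{\Mznb}+\lceil A \rceil) = 0
\]
over $\FF_{p}$, for every $i > 0$ and every ample boundary $\QQ$-divisor $A$.
\end{definition}

\begin{question}\label{que:main}
Does Kawamata--Viehweg vanishing hold for $(\Mznb, B)$ in positive characteristic?
\end{question}

The pair $(\Mznb, B)$ lifts modulo $p^{2}$. Thus the method of Deligne and Illusie (\cite{DI87}), in the form developed by Hara (\cite{Har98}) and by Matsuki and Olsson (\cite{MO05}), gives an affirmative answer for $n \le p+3$. Petrov showed that the decomposition of the de Rham complex, on which this method depends, can fail for a liftable variety of dimension $p+1$ (\cite{Pet23}). On the negative side, there are the well-known counterexamples to vanishing theorems due to Raynaud, Lauritzen--Rao, Cascini--Tanaka and Totaro (\cite{Ray78, LR97, CT18, Tot19}). The surfaces in \cite{CT18} are even wonderful compactifications of line arrangements. But all of these varieties are constructed from data which exist only in characteristic $p$. As far as we know, no negative answer to Question \ref{que:main} has appeared for any $n$ and $p$.

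\subsection{Results}

We answer Question \ref{que:main} in the negative in every characteristic.

\begin{theorem}[Theorems \ref{thm:nonvanishing} and \ref{thm:unbounded}]\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item For $n \ge 2p+3$, there is a boundary $\QQ$-divisor $A$ on $\Mznb$, ample over $\spec \ZZ$, such that over every field of characteristic $p$,
\[
	\dim \rH^{1}(\Mznb, K_{\Mznb}+\lceil A \rceil) \ge \lceil n/2 \rceil - p - 1 > 0.
\]
The class of $A$ can be taken on the ray of any given divisor which is ample over $\spec \ZZ$.
\item For each $n \ge 2p+4$, this dimension is unbounded as $A$ varies.
\end{enumerate}
\end{theorem}

Combined with the known positive result, this locates the threshold up to a factor of two.

\begin{corollary}\label{cor:range}
Kawamata--Viehweg vanishing for $(\Mznb, B)$ fails in every characteristic $p \le (n-3)/2$, and holds in every characteristic $p \ge n-3$.
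\end{corollary}

The failure is already visible in spaces of sections.

\begin{theorem}[Theorem \ref{thm:jump}]
For $n \ge 2p+3$, the divisor $A$ in Theorem \ref{thm:main} (1) can be chosen so that $D = K_{\Mznb}+\lceil A \rceil$ has more sections over $\FF_{p}$ than over $\QQ$. Over $\ZZ$, the group $\rH^{1}(\Mznb, D)$ has nonzero $p$-torsion.
\end{theorem}

There are two further consequences.

\begin{corollary}\label{cor:Nadel}
Let $Y = (\PP^{1})^{m}$ with $m \ge 2p$, over a field of characteristic $p$. There are a divisor $L$ and an effective $\QQ$-divisor $\Delta$, supported on the divisors $\{z_{i} = z_{j}\}$ and $\{z_{i} = 0, 1, \infty\}$, such that $L - \Delta$ is ample and
\[
	\rH^{1}(Y, \cO(K_{Y}+L) \otimes \cJ(\Delta)) \ne 0.
\]
Here $\cJ(\Delta)$ is the multiplier ideal. That is, Nadel vanishing fails for this arrangement.
\end{corollary}

\begin{corollary}\label{cor:deRham}
For $n \ge 2p+3$, over $\FF_{p}$, the complex $F_{*}\Omega^{\bullet}_{\Mznb}(\log B)$ is not isomorphic in the derived category to the direct sum of its shifted cohomology sheaves.
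\end{corollary}

We do not decide the range $p+4 \le n \le 2p+2$. Also, the fractional part of $A$ is essential in our examples, and we make no claim about integral ample divisors.

\subsection{Idea of the proof}

A weighted graph $w$ on the marked points defines a formal product $\prod (z_{i}-z_{j})^{w_{ij}}$, and its divisor $A_{w}$ is a boundary $\QQ$-divisor which is $\QQ$-linearly trivial. So $A = A_{w} + \epsilon H$ is ample whenever $H$ is, and we are free to choose $w$ in order to control the round-up.

We fix three of the points at $0, 1, \infty$, call a fourth one $t$, and push $\cO(K_{\Mznb}+\lceil A \rceil)$ forward to the $t$-line. For our graphs, a local section of the resulting vector bundle $\cE$ is a polynomial which is multilinear in the other $n-4$ coordinates. We restrict it to the curve on which all of these coordinates are equal to a single variable $x$, and $t = x^{p}$. In characteristic $p$ the map $x \mapsto x^{p}$ is totally ramified at \emph{three} points $0, 1, \infty$, which no map of degree $p$ between projective lines can be in characteristic zero. This gives three estimates on the restricted function. If $w$ satisfies certain linear inequalities, the estimates force a quotient of $\cE$ to have nonzero $\rH^{1}$ (Proposition \ref{prop:criterion}). The inequalities have a solution precisely when $n \ge 2p+3$ (Lemma \ref{lem:feasible}).

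\subsection{Structure of the paper}

Section \ref{sec:weightings} collects what we need about boundary divisors and weighted graphs. In Section \ref{sec:Frobenius}, we prove the criterion for non-vanishing. The main theorems are deduced in Section \ref{sec:results}, which also contains the smallest example. In Section \ref{sec:comparison}, we compare them with the range covered by the method of Deligne and Illusie.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Graph weightings}\label{sec:weightings}

This section fixes coordinates and notation. Everything in it is valid over $\ZZ$ and over any field. We assume that $n \ge 5$.

Let $[m] = \{1, 2, \ldots, m\}$. We normalize the marked points so that
\[
	z_{1} = 0, \quad z_{2} = 1, \quad z_{n} = \infty.
\]
Then $z_{3}, \ldots, z_{n-1}$ identify the interior $\Mzn$ with the complement in $\Aff^{n-3}$ of the hyperplanes $z_{i} = z_{j}$. Each of these coordinates extends to a morphism $\Mznb \to \Mb{4} = \PP^{1}$, namely a forgetful map.

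The boundary divisors $B_{I}$ are indexed by the subsets $I \subset [n-1]$ with $2 \le |I| \le n-2$. We write $I^{c} = [n-1] \setminus I$, and denote by $v_{I}$ the order of vanishing along $B_{I}$. Let $dz = dz_{3} \wedge \cdots \wedge dz_{n-1}$.

\begin{lemma}\label{lem:valuations}
\begin{enumerate}
\item If $\{1, 2\} \not\subset I$, then $v_{I}$ is the order of vanishing along the linear subspace $\{z_{i} = z_{j} \mbox{ for all } i, j \in I\}$ of $\Aff^{n-3}$, and $v_{I}(dz) = |I|-2$.
\item If $\{1, 2\} \subset I$, then $-v_{I}$ is the total degree in the variables $z_{j}$ with $j \in I^{c}$, and $v_{I}(dz) = -|I^{c}|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual coordinates at a general point of $B_{I}$, in which $B_{I}$ is defined by a smoothing parameter $q$ of the node.

In the first case, take distinct $i, i' \in I$, with $i \in \{1, 2\}$ if $I$ meets $\{1, 2\}$. The coordinates are obtained by substituting $z_{i'} = z_{i}+q$ and $z_{j} = z_{i}+qy_{j}$ for $j \in I \setminus \{i, i'\}$. The Jacobian is $\pm q^{|I|-2}$.

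In the second case, take $i \in I^{c}$. The coordinates are obtained by substituting $z_{i} = 1/q$ and $z_{j} = y_{j}/q$ for $j \in I^{c} \setminus \{i\}$. The Jacobian is $\pm q^{-|I^{c}|-1}$.
\end{proof}

We record linear equivalences among boundary divisors by weighted graphs, as is done by Fedorchuk (\cite{Fed14}) and by Moon and Swinarski (\cite{MS19}).

\begin{definition}
A \emph{graph weighting} $w$ assigns a rational number $w_{ij}$ to each edge $\{i, j\} \ne \{1, 2\}$ of the complete graph on $[n-1]$. Its divisor is
\[
	A_{w} := \sum_{\{i, j\}} w_{ij}\, \mathrm{div}(z_{i}-z_{j}).
\]
\end{definition}

Thus $A_{w}$ is a boundary $\QQ$-divisor and $A_{w} \sim_{\QQ} 0$. By Lemma \ref{lem:valuations}, its coefficient along $B_{I}$ is
\begin{equation}\label{eqn:coefficient}
	\sum_{\{i, j\} \subset I} w_{ij} \quad \mbox{if } \{1, 2\} \not\subset I, \qquad
	-\sum_{\{i, j\} \not\subset I} w_{ij} \quad \mbox{if } \{1, 2\} \subset I.
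\end{equation}

\begin{lemma}\label{lem:normalized}
Every divisor on $\Mznb$ is linearly equivalent to a divisor $H$ supported on the boundary, whose coefficient along $B_{\{i, j\}}$ is zero for all $\{i, j\} \ne \{1, 2\}$.
\end{lemma}

\begin{proof}
The class group of $\Mzn \subset \Aff^{n-3}$ is trivial, so there is a representative $\sum c_{I}B_{I}$. Subtract $A_{w}$ from it, where $w_{ij} = c_{\{i, j\}}$.
\end{proof}

We call such an $H$ \emph{normalized}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Restriction to the Frobenius curve}\label{sec:Frobenius}

In this section we reduce the non-vanishing of $\rH^{1}$ to linear inequalities on a graph weighting. We work over a field $k$, which is arbitrary until Proposition \ref{prop:criterion}.

Put $t = z_{3}$, $R = \{4, \ldots, n-1\}$ and $r = |R| = n-4$. Let
\[
	\pi : \Mznb \to \PP^{1}
\]
be the morphism given by $t$. For $a, b \in \QQ$, let $w(a, b)$ be the graph weighting whose nonzero weights are among
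\[
	w_{1i} = w_{2i} = a, \quad w_{3i} = -3a \quad (i \in R), \qquad w_{13} = w_{23} = b.
\]
As a canonical divisor we take
\[
	K := \mathrm{div}\left(\frac{dz}{\prod_{i \in R} z_{i}(z_{i}-1)}\right),
\]
which is supported on the boundary.

Lemma \ref{lem:valuations} and \eqref{eqn:coefficient} give the coefficients in Table \ref{tab:coefficients}. There $S$ is a subset of $R$ and $s = |S|$. The types are distinguished by $I \cap \{1, 2, 3\}$, so each boundary divisor occurs exactly once. The divisors of types (i)--(iv) dominate $\PP^{1}$. Those of type (v) lie over $0$ and $1$, and those of type (vi) lie over $\infty$.

\begin{table}[ht]
\begin{tabular}{|c|l|c|c|c|}
\hline
type & $B_{I}$ & range & $K$ & $A_{w(a, b)}$\\
\hline
(i) & $I = S$ & $s \ge 2$ & $s-2$ & $0$\\
(ii) & $I = \{1\} \cup S$ or $\{2\} \cup S$ & $s \ge 1$ & $-1$ & $as$\\
(iii) & $I = \{3\} \cup S$ & $s \ge 1$ & $s-1$ & $-3as$\\
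(iv) & $I^{c} = S$ & $s \ge 1$ & $s-1$ & $as$\\
(v) & $I = \{1, 3\} \cup S$ or $\{2, 3\} \cup S$ & $s \ge 0$ & $0$ & $b-2as$\\
(vi) & $I^{c} = \{3\} \cup S$ & $s \ge 0$ & $s-2$ & $3ar-2as-2b$\\
\hline
\end{tabular}
\medskip
\caption{Coefficients along the boundary divisors}\label{tab:coefficients}
\end{table}

\begin{definition}\label{def:adapted}
Let $w = w(a, b)$ with $0 < a < 1/3$. An integral divisor $D$ is \emph{adapted} to $w$ if
\begin{equation}\label{eqn:adapted}
	K + \lceil A_{w} \rceil \le D \le K + \lfloor A_{w} \rfloor + B,
\end{equation}
and the first inequality is an equality along $B_{\{i, j\}}$ for all distinct $i, j \in R$.
\end{definition}

\begin{lemma}\label{lem:perturbation}
If $H$ is normalized and $\epsilon > 0$ is sufficiently small, then $K + \lceil A_{w}+\epsilon H \rceil$ is adapted to $w$.
\end{lemma}

\begin{proof}
For a real number $\alpha$ and for $\alpha'$ sufficiently close to $\alpha$, we have $\lceil \alpha \rceil \le \lceil \alpha' \rceil \le \lfloor \alpha \rfloor + 1$. This gives \eqref{eqn:adapted}. The coefficients along $B_{\{i, j\}}$ for $i, j \in R$ are not changed by $\epsilon H$.
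\end{proof}

For the rest of this section, $D$ is adapted to $w(a, b)$, and
\[
	\cE := \pi_{*}\cO(D).
\]
This sheaf is torsion free, hence a vector bundle on $\PP^{1}$. Its sections are rational functions on $\Mznb$. For $J \subset R$, let $z_{J} = \prod_{i \in J} z_{i}$. Recall that a polynomial is \emph{multilinear} if it has degree at most one in each variable.

\begin{lemma}\label{lem:genericfiber}
The stalk of $\cE$ at the generic point of $\PP^{1}$ is the space of multilinear polynomials in $(z_{i})_{i \in R}$ over $k(t)$. In particular, $\cE$ has rank $2^{r}$.
\end{lemma}

\begin{proof}
The stalk consists of the functions $P$ such that $\mathrm{div}(P)+D$ is nonnegative along every prime divisor which dominates $\PP^{1}$.

Since $0 < a < 1/3$, Table \ref{tab:coefficients} shows that $D$ has coefficient $0$ along $B_{\{i, j\}}$ whenever $j \in R$. These divisors correspond to all of the hyperplanes removed from $\Aff^{r}_{k(t)}$. So such a $P$ is a polynomial over $k(t)$. Along the divisor with $I^{c} = \{i\}$, $i \in R$, the coefficient of $D$ is $1$. Thus $P$ has degree at most one in $z_{i}$.

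Conversely, let $P$ be multilinear. For types (i), (ii) and (iii), we have $v_{I}(P) \ge 0$, and the coefficient of $D$ is at least
\[
	s-2, \qquad -1+\lceil as \rceil, \qquad s-1+\lceil -3as \rceil,
\]
respectively. All three are nonnegative, because $as > 0$ and $-3as > -s$. For type (iv), we have $v_{I}(P) \ge -s$, and the coefficient of $D$ is at least $s-1+\lceil as \rceil \ge s$.
\end{proof}

So any local section $P$ of $\cE$ has two expansions
\begin{equation}\label{eqn:expansion}
	P = \sum_{J \subset R} f_{J}(t)\, z_{J} = \sum_{J \subset R} g_{J}(t) \prod_{i \in J}(z_{i}-1)
\end{equation}
with $f_{J}, g_{J} \in k(t)$. For a rational function $f$ of one variable we write $\deg f = -\ord_{\infty} f$.

\begin{lemma}\label{lem:estimates}
Let $U \subset \PP^{1}$ be open and $P \in \cE(U)$. Let $J \subset R$ and $j = |J|$.
\begin{enumerate}
\item If $0 \in U$, then $\ord_{0} f_{J} \ge 2a(r-j)-b-1$.
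\item If $1 \in U$, then $\ord_{1} g_{J} \ge 2a(r-j)-b-1$.
\item If $\infty \in U$, then $\deg f_{J} \le 3ar-2aj-2b-1$.
\item The function $f_{J}$ is regular on $U \setminus \{0, 1, \infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $S = R \setminus J$ and $I = \{1, 3\} \cup S$. Then $v_{I}$ is the order of vanishing along $\{t = 0, \ z_{i} = 0 \mbox{ for } i \in S\}$, so
\[
	v_{I}(P) = \min_{J' \subset R}\,(\ord_{0} f_{J'} + |J' \cap S|) \le \ord_{0} f_{J}.
\]
By \eqref{eqn:adapted} and type (v) of the table, the coefficient of $D$ along $B_{I}$ is at most $b-2a(r-j)+1$. This proves (1). The same argument with $I = \{2, 3\} \cup S$ proves (2).

For (3), take $I^{c} = \{3\} \cup J$. Then
\[
	-v_{I}(P) = \max_{J' \subset R}\,(\deg f_{J'} + |J' \cap J|) \ge \deg f_{J} + j.
\]
By type (vi), the coefficient of $D$ along $B_{I}$ is at most $(j-2)+(3ar-2aj-2b)+1$. This proves (3).

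Finally, $D$ is supported on the boundary. So $P$ has no pole along the fiber of $\pi$ over a closed point of $U \setminus \{0, 1, \infty\}$, and this is (4).
\end{proof}

\begin{definition}\label{def:region}
For a prime $p$ and an integer $h \ge 1$, let $Q(n, p, h)$ be the set of $(a, b) \in \QQ^{2}$ such that
\begin{enumerate}
\item $0 < a < 1/3$;
\item $p\,(2a(r-j)-b-1)+j > -1$ for $0 \le j \le r$;
\item $p\,(3ar-2aj-2b-1)+j < -h$ for $0 \le j \le r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $k$ has characteristic $p$, that $r \ge p-1$, and that $(a, b) \in Q(n, p, h)$. Then for every divisor $D$ adapted to $w(a, b)$,
\[
	\dim \rH^{1}(\Mznb, D) \ge \dim \rH^{1}(\PP^{1}, \cE) \ge h.
\]
\end{proposition}

\begin{proof}
The first inequality comes from the Leray spectral sequence.

Let $C$ be a projective line over $k$ with coordinate $x$, and let $\phi : C \to \PP^{1}$ be the $k$-morphism $t = x^{p}$. For a local section $P$ of $\cE$, let $\rho(P) \in k(x)$ be the result of substituting $t = x^{p}$ and $z_{i} = x$ for all $i \in R$. By \eqref{eqn:expansion} this is well defined, and
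\[
	\rho(P) = \sum_{J \subset R} f_{J}(x^{p})\, x^{|J|} = \sum_{J \subset R} g_{J}(x^{p})\,(x-1)^{|J|}.
\]
We claim that $\rho$ is a morphism of $\cO_{\PP^{1}}$-modules
\begin{equation}\label{eqn:rho}
	\rho : \cE \to \phi_{*}\cO_{C}(-(h+1)\infty).
\end{equation}
Linearity is clear. Let $P \in \cE(U)$. By Lemma \ref{lem:estimates} (4), $\rho(P)$ is regular on $\phi^{-1}(U) \setminus \{0, 1, \infty\}$. We check the remaining three points term by term, using Lemma \ref{lem:estimates} and Definition \ref{def:region}.

If $0 \in U$, the order of $f_{J}(x^{p})x^{|J|}$ at $x = 0$ is $p \ord_{0} f_{J}+|J| > -1$. So each term is regular there.

If $1 \in U$, we use the identity $x^{p}-1 = (x-1)^{p}$. It shows that the order of $g_{J}(x^{p})(x-1)^{|J|}$ at $x = 1$ is $p \ord_{1} g_{J}+|J| > -1$, and that $x = 1$ is the only point over $t = 1$. So $\rho(P)$ is regular over $1$.

If $\infty \in U$, the degree of $f_{J}(x^{p})x^{|J|}$ is $p \deg f_{J}+|J| < -h$. So each term vanishes to order at least $h+1$ at $\infty$. This proves the claim.

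By Lemma \ref{lem:genericfiber}, the image of $\rho$ at the generic point contains $\rho(z_{J}) = x^{|J|}$ for all $J \subset R$. Since $r \ge p-1$, it contains the basis $1, x, \ldots, x^{p-1}$ of $k(x)$ over $k(t)$. Hence the cokernel of \eqref{eqn:rho} has finite support, and therefore has no $\rH^{1}$. The kernel has no $\rH^{2}$, as $\PP^{1}$ is a curve. It follows that
\[
	\rH^{1}(\PP^{1}, \cE) \to \rH^{1}(\PP^{1}, \phi_{*}\cO_{C}(-h-1)) = \rH^{1}(C, \cO_{C}(-h-1)) \cong k^{h}
\]
is surjective.
\end{proof}

\begin{remark}
The construction combines three known ideas, although the proof does not depend on them. For $r = 1$, the weighting defines a rank two hypergeometric local system as in \cite{DM86}, and for our weights it is unitary. In characteristic $p$, Frobenius pull-back may destabilize the corresponding parabolic bundle, a phenomenon familiar from Hilbert--Kunz theory (\cite{HM93}). Passing from one extra point to $r$ of them is Viehweg's fiber product trick (\cite{Vie83}), by which one deduces the semipositivity of direct images from vanishing theorems in characteristic zero (\cite{Kol86}).
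\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Non-vanishing results}\label{sec:results}

We now solve the inequalities and draw the consequences.

\begin{lemma}\label{lem:feasible}
The set $Q(n, p, h)$ is nonempty if and only if $h < n/2-p$. In that case it contains
\begin{equation}\label{eqn:ab}
	a = \frac{1}{2p}, \qquad b = \frac{r-p+1}{p}-\frac{1}{8p}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $n/2-p = r/2-p+2$. If $h$ is less than this number, then $h \le r/2-p+3/2$. For the values \eqref{eqn:ab}, we have $0 < a \le 1/4$, and the left hand sides of (2) and (3) in Definition \ref{def:region} do not depend on $j$. They are
\[
	r-pb-p = -\frac{7}{8} > -1 \quad \mbox{and} \quad
	\frac{3r}{2}-2pb-p = -\frac{r}{2}+p-\frac{7}{4} < -h.
\]

Conversely, let $(a, b) \in Q(n, p, h)$. We average the inequalities for $j = 0$ and $j = r$, first in (2) and then in (3). This gives
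\[
	2p-r-2 < 2p(ar-b) < p-\frac{r}{2}-h,
\]
so $h < r/2-p+2$.
\end{proof}

From now on $n \ge 2p+3$, the weighting $w = w(a, b)$ is given by \eqref{eqn:ab}, and
\[
	h := \lceil n/2 \rceil-p-1.
\]
Then $1 \le h < n/2-p$ and $r \ge 2p-1$. So Proposition \ref{prop:criterion} applies to every divisor adapted to $w$.

\begin{theorem}\label{thm:nonvanishing}
Let $H$ be a normalized divisor which is ample over $\spec \ZZ$. For every sufficiently small rational $\epsilon > 0$, the boundary $\QQ$-divisor $A = A_{w}+\epsilon H$ is ample over $\spec \ZZ$, and over any field of characteristic $p$,
\[
	\dim \rH^{1}(\Mznb, K+\lceil A \rceil) \ge h.
\]
\end{theorem}

\begin{proof}
We have $A \sim_{\QQ} \epsilon H$ over $\ZZ$, so $A$ is ample. By Lemma \ref{lem:perturbation}, $K+\lceil A \rceil$ is adapted to $w$. Apply Proposition \ref{prop:criterion}.
\end{proof}

Every ample class has a normalized representative by Lemma \ref{lem:normalized}. Thus we have proved Theorem \ref{thm:main} (1).

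\begin{remark}\label{rem:open}
Subtracting a small positive multiple of $B$ from $A$ changes neither its ampleness nor its round-up. After this step no $B_{I}$ has an integer coefficient in $A$, and then the round-up is stable under all small perturbations. In particular, we may arrange that the denominators of $A$ are prime to $p$.
\end{remark}

\begin{theorem}\label{thm:jump}
Let $A$ be as in Theorem \ref{thm:nonvanishing} and let $D = K+\lceil A \rceil$. Write $X$ for $\Mznb$ over $\ZZ$. Then
\[
	\dim \rH^{0}(X_{\FF_{p}}, D) \ge \dim \rH^{0}(X_{\QQ}, D)+h,
\]
and $\rH^{1}(X, D)$ contains a subgroup isomorphic to $(\ZZ/p)^{h}$.
\end{theorem}

\begin{proof}
Let $\cE_{p}$ and $\cE_{0}$ be the bundles $\pi_{*}\cO(D)$ formed over $\FF_{p}$ and over $\QQ$. Both have rank $2^{r}$ by Lemma \ref{lem:genericfiber}. Over either field, for $m \gg 0$ we have
\[
	\dim \rH^{0}(\Mznb, D+m\pi^{*}(\infty)) = \chi(\cE)+2^{r}m.
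\]
So semicontinuity gives $\chi(\cE_{p}) \ge \chi(\cE_{0})$. The Kawamata--Viehweg theorem in characteristic zero gives $\rH^{1}(X_{\QQ}, D) = 0$, and hence $\rH^{1}(\PP^{1}, \cE_{0}) = 0$. By Proposition \ref{prop:criterion},
\[
	\dim \rH^{0}(X_{\FF_{p}}, D) \ge \chi(\cE_{p})+h \ge \chi(\cE_{0})+h = \dim \rH^{0}(X_{\QQ}, D)+h.
\]
The group $\rH^{0}(X, D)$ is free, of rank $\dim \rH^{0}(X_{\QQ}, D)$. So the last assertion follows from the exact sequence
\[
	0 \to \rH^{0}(X, D)/p \to \rH^{0}(X_{\FF_{p}}, D) \to \rH^{1}(X, D)[p] \to 0. \qedhere
\]
\end{proof}

With one more marked point, there is no bound on the size of the failure.

\begin{theorem}\label{thm:unbounded}
Let $n \ge 2p+4$ and $d \ge 2$. There is a boundary $\QQ$-divisor $A$ on $\Mznb$, ample over $\spec \ZZ$, such that $\dim \rH^{1}(\Mznb, K+\lceil A \rceil) \ge d-1$ in characteristic $p$.
\end{theorem}

\begin{proof}
Let $A'$ be a divisor on $\Mb{n-1}$ given by Theorem \ref{thm:nonvanishing}. By Remark \ref{rem:open}, we may assume that none of its boundary coefficients is an integer. Let $f : \Mznb \to \Mb{n-1}$ forget the $(n-1)$-st point, and let $G$ be the polar divisor of $z_{n-1}$. Take a normalized divisor $H$ on $\Mznb$ which is ample over $\spec \ZZ$, and put
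\[
	A = f^{*}A'+(d-\delta)G+\epsilon H, \qquad 0 < \epsilon \ll \delta \ll 1.
\]
The first two summands are semi-ample, so $A$ is ample. We claim that
\[
	\lceil A \rceil = f^{*}\lceil A' \rceil+dG.
\]
The boundary divisors which dominate $\Mb{n-1}$ are $B_{\{i, n-1\}}$ for $i \le n-2$, and $B_{[n-2]}$. Along the former, both sides have coefficient $0$. Along the latter, $G$ has coefficient $1$ and both sides have coefficient $d$. Any other boundary divisor occurs with multiplicity one in the pull-back of exactly one boundary divisor of $\Mb{n-1}$. So its coefficient in $f^{*}A'+dG$ is not an integer, and the small terms do not affect the round-up. The claim follows.

The morphism $g = (f, z_{n-1}) : \Mznb \to \Mb{n-1} \times \PP^{1}$ is a proper birational morphism of smooth varieties. So it pushes the canonical sheaf forward to the canonical sheaf, and by the projection formula,
\[
	g_{*}\cO(K+\lceil A \rceil) \cong \cO(K_{\Mb{n-1}}+\lceil A' \rceil) \boxtimes \cO(d-2).
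\]
By the K\"unneth formula, $\rH^{1}$ of this sheaf has dimension at least $d-1$. By the Leray spectral sequence, it injects into $\rH^{1}(\Mznb, K+\lceil A \rceil)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Nadel}]
Let $n = m+3$. The morphism $g = (z_{3}, \ldots, z_{n-1}) : \Mznb \to Y$ is a log resolution of the arrangement in the statement. Put
\[
	H_{Y} = \sum_{i=3}^{n-1}\{z_{i} = \infty\}, \qquad
	A_{Y} = \sum w_{ij}\,\mathrm{div}_{Y}(z_{i}-z_{j})+\epsilon H_{Y}.
\]
Then $A_{Y}$ is ample. Let $L = \lceil A_{Y} \rceil$ and $\Delta = L-A_{Y}$. By Lemma \ref{lem:valuations}, $g^{*}H_{Y}$ is normalized. So for small $\epsilon$ the divisor
\[
	D = K+\lceil g^{*}A_{Y} \rceil = K+g^{*}L-\lfloor g^{*}\Delta \rfloor
\]
is adapted to $w$. By the definition of the multiplier ideal, $g_{*}\cO(D) \cong \cO(K_{Y}+L) \otimes \cJ(\Delta)$. The morphism $\pi$ is the composition of $g$ with a projection $Y \to \PP^{1}$. Hence $\rH^{1}(\PP^{1}, \cE)$, which is nonzero by Proposition \ref{prop:criterion}, injects into $\rH^{1}(Y, g_{*}\cO(D))$.
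\end{proof}

\begin{example}
Let $p = 2$ and $n = 7$, so that $r = 3$, $h = 1$, $a = 1/4$ and $b = 15/16$. Let $D$ be as in Theorem \ref{thm:jump}, and let $P$ be a global section of $\cO(D)$ over a field of any characteristic. By Lemma \ref{lem:estimates},
\[
	P = \frac{u}{t}-\frac{v}{t-1},
\]
where $u$ and $v$ are multilinear in $z_{4}, z_{5}, z_{6}$ with constant coefficients. The estimates at $0$ and $1$ say that $u$ vanishes to order two at $(0, 0, 0)$ and $v$ vanishes to order two at $(1, 1, 1)$. The estimate at $\infty$ says that $u-v$ is constant and $v$ has no cubic term. Thus
\[
	u = c_{4}z_{5}z_{6}+c_{5}z_{4}z_{6}+c_{6}z_{4}z_{5}
\]
has a critical point at $(1, 1, 1)$, that is, $c_{4}+c_{5} = c_{4}+c_{6} = c_{5}+c_{6} = 0$.

If the characteristic is not $2$, this forces $P = 0$. In characteristic $2$, the section provided by Theorem \ref{thm:jump} must be a scalar multiple of
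\[
	\frac{t+z_{4}z_{5}+z_{4}z_{6}+z_{5}z_{6}}{t(t-1)}.
\]
Since $t = z_{1}z_{2}+z_{1}z_{3}+z_{2}z_{3}$, the numerator is the quadric attached to two disjoint triangles. Divisors of this kind were studied in \cite{DGJ17}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison to the Deligne--Illusie range}\label{sec:comparison}

In this section $X = \Mznb$ over $\FF_{p}$, and $F : X \to X$ is the Frobenius morphism. We abbreviate $\Omega^{i}_{X}(\log B)$ to $\Omega^{i}_{\log}$. By the Cartier isomorphism, the $i$-th cohomology sheaf of $F_{*}\Omega^{\bullet}_{\log}$ is $\Omega^{i}_{\log}$. A complex is \emph{decomposable} if it is isomorphic in the derived category of $\cO_{X}$-modules to the direct sum of its shifted cohomology sheaves. We use two known results.
\begin{enumerate}
\item Because $(X, B)$ lifts to $\ZZ/p^{2}$, the truncation $\tau_{\le p-1}F_{*}\Omega^{\bullet}_{\log}$ is decomposable (\cite[Section 4.2]{DI87}, \cite[Section 10]{EV92}).
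\item If $B'$ is an integral divisor with $0 \le B' \le (p-1)B$, then the inclusion $F_{*}\Omega^{\bullet}_{\log} \to F_{*}(\Omega^{\bullet}_{\log}(B'))$ is a quasi-isomorphism (\cite[Lemma 3.3]{Har98}).
\end{enumerate}
The next proposition is Hara's argument (\cite{Har98}; see also \cite{MO05}). We recall it because we need it one degree at a time.

\begin{proposition}\label{prop:Hara}
Let $m < n-3$, and suppose that $\tau_{\le m}F_{*}\Omega^{\bullet}_{\log}$ is decomposable. Then $\rH^{n-3-m}(X, K+\lceil A \rceil) = 0$ for every ample boundary $\QQ$-divisor $A$.
\end{proposition}

\begin{proof}
Put
\[
	\eta(A) = \sum_{i+j = m} \dim \rH^{j}(X, \Omega^{i}_{\log}(-\lceil A \rceil)).
\]
By the hypothesis, $\eta(A)$ is the dimension of $\HH^{m}(X, F_{*}\Omega^{\bullet}_{\log} \otimes \cO(-\lceil A \rceil))$. Apply (2) with $B' = p\lceil A \rceil-\lceil pA \rceil$. By the projection formula, this group is isomorphic to $\HH^{m}(X, \Omega^{\bullet}_{\log}(-\lceil pA \rceil))$. The Hodge spectral sequence then gives $\eta(A) \le \eta(pA)$.

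For $e \gg 0$, the divisor $\lceil p^{e}A \rceil$ is the sum of a large multiple of a fixed ample divisor and one of finitely many divisors. Since $m < \dim X$, Serre duality and Serre vanishing give $\eta(p^{e}A) = 0$. Therefore $\eta(A) = 0$. In particular $\rH^{m}(X, -\lceil A \rceil) = 0$, and we conclude by Serre duality.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:range} and \ref{cor:deRham}]
If $n-3 \le p$, then by (1) the proposition applies to every $m < n-3$, so Kawamata--Viehweg vanishing holds. If $n \ge 2p+3$, then it fails by Theorem \ref{thm:nonvanishing}. In that case, the proposition with $m = n-4$ shows that $\tau_{\le n-4}F_{*}\Omega^{\bullet}_{\log}$ is not decomposable. A truncation of a decomposable complex is decomposable, so $F_{*}\Omega^{\bullet}_{\log}$ is not decomposable either.
\end{proof}

By Lemma \ref{lem:feasible}, the criterion of Section \ref{sec:Frobenius} gives nothing below $n = 2p+3$. We leave the following two questions open.

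\begin{question}
\begin{enumerate}
\item Does Kawamata--Viehweg vanishing hold for $(\Mznb, B)$ in characteristic $p$ when $p+4 \le n \le 2p+2$?
\item Does Kodaira vanishing hold for integral ample divisors on $\Mznb$ in every characteristic?
\end{enumerate}
\end{question}

\end{document}
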